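\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=teal]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\hstar}{h^{*}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
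\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}

\title[Monotonicity and duality of Snapper polynomials]{Monotonicity and duality of Snapper polynomials\\ for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1993, Stanley proved that the $\hstar$-polynomial of a lattice polytope can only grow, coefficient by coefficient, when the polytope is enlarged. Eur and Larson conjectured that the same is true for the $\hstar$-polynomial of a matroid and a generalized permutohedron. We prove their conjecture for all realizable matroids, over any field. The proof extends Stanley's theorem to projective schemes satisfying two vanishing conditions, and replaces polyhedral subdivisions by a Cohen--Macaulay module built from two line bundles. For nonrealizable matroids, we prove the conjecture when the smaller polytope is a Minkowski summand of the larger one; the general nonrealizable case remains open.

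We also prove a duality for Euler characteristics which exchanges the matroid with the polytope, extending Postnikov's duality from bipartite graphs to all pairs of loopless polymatroids. It follows that, for the base polytope of a realizable polymatroid, the values of the Snapper polynomial at nonnegative integers are monotone under rank-preserving weak maps of arbitrary loopless matroids.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Among the basic inequalities of Ehrhart theory is the monotonicity theorem that Stanley proved in 1993 \cite{Sta93}:
\begin{quote}\itshape
If $P\subseteq Q$ are lattice polytopes, possibly of different dimensions, then each coefficient of the $\hstar$-polynomial of $P$ is at most the corresponding coefficient of the $\hstar$-polynomial of $Q$.
\end{quote}
The Ehrhart polynomial of $P$ is the Euler characteristic of the powers of a line bundle on a toric variety, so the statement makes sense more widely. For a line bundle $\cL$ on a projective scheme $Y$, the function $q\mapsto\chi(Y,\cL^{\otimes q})$ is a polynomial, the \emph{Snapper polynomial} of $\cL$. If it has degree $d$, we write
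\begin{equation}\label{eq:hstar}
\sum_{q\geqslant0}\chi(Y,\cL^{\otimes q})\,t^q=\frac{\hstar(Y,\cL;t)}{(1-t)^{d+1}}.
\end{equation}
For polynomials in $t$, the notation $f\preceq g$ means that $g-f$ has nonnegative coefficients.

Our main interest is in matroids. Larson, Li, Payne and Proudfoot \cite{LLPP} attached an Euler characteristic $\chi(\M,-)$ to every loopless matroid $\M$ on a finite set $E$. It can be evaluated on the line bundle $\cL_P$ of a lattice generalized permutohedron $P\subseteq\R^E$, and for realizable $\M$ it is the sheaf Euler characteristic on a wonderful variety. Using $\chi(\M,\cL_P^{\otimes q})$ in \eqref{eq:hstar} defines a polynomial $\hstar_{\M,P}(t)$, which is the usual $\hstar$-polynomial of $P$ when $\M$ is Boolean.

Eur and Larson \cite[Section 4]{EL} introduced these polynomials and proposed matroid versions of Stanley's nonnegativity and monotonicity theorems. Eur, Fink and Larson proved the first: the coefficients of $\hstar_{\M,P}$ form a Macaulay vector \cite[Theorem B]{EFL}. The second is the following.

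\begin{conjecture}[Eur--Larson]\label{conj}
If $\M$ is a loopless matroid on $E$ and $P\subseteq Q$ are lattice generalized permutohedra in $\R^E$, then $\hstar_{\M,P}\preceq\hstar_{\M,Q}$.
\end{conjecture}

Our first result proves it in the geometric case, with no restriction on the polytopes or the field.

\begin{theorem}[Theorem \ref{thm:realizable}]\label{thm:intro-realizable}
Conjecture \ref{conj} holds for every realizable matroid.
\end{theorem}

The combinatorial and geometric proofs of Stanley's theorem subdivide $Q$ compatibly with $P$ \cite{BS07,Stap}. For a matroid, one would need a subdivision into generalized permutohedra, since these are the polytopes covered by the vanishing theorem of \cite{EFL}. However, Brandt and Speyer found nested matroid polytopes for which no regular matroid subdivision of the larger has the smaller as a cell \cite{BrS}. We avoid subdivisions by proving a statement about line bundles in general. For a globally generated line bundle $\cL$, let $\delta(\cL)$ be the dimension of the image of the morphism that it defines.

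\begin{theorem}[Theorem \ref{thm:general}]\label{thm:intro-general}
Let $\cL_1,\cL_2$ be globally generated line bundles on a nonempty projective scheme $Y$ over a field. Suppose that every $\cL=\cL_1^{\otimes a}\otimes\cL_2^{\otimes b}$ with $a,b\geqslant0$ satisfies
\begin{equation}\label{eq:V}
H^i(Y,\cL)=0\ \text{ for } i>0,\qquad H^i(Y,\cL^{-1})=0\ \text{ for } i<\delta(\cL).\tag{V}
\end{equation}
If there is an injection of sheaves $\cL_1\to\cL_2$, then $\hstar(Y,\cL_1;t)\preceq\hstar(Y,\cL_2;t)$.
\end{theorem}

The proof constructs a Cohen--Macaulay module that has the Hilbert function of the section ring of $\cL_2$ and surjects onto the section ring of $\cL_1$. Stanley's comparison of Artinian reductions \cite{Sta93} then gives the inequality. When $Y$ is toric, we recover Stanley's theorem. The same result covers one family of inclusions for all matroids.

\begin{theorem}[Theorem \ref{thm:summand}]\label{thm:intro-summand}
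For every loopless matroid $\M$ and lattice generalized permutohedra $P,P'$, we have $\hstar_{\M,P}\preceq\hstar_{\M,P+P'}$.
\end{theorem}

We next vary the matroid and keep the polytope fixed. The two roles turn out to be interchangeable. The Euler characteristic extends to a loopless polymatroid $\N$, and its base polytope gives a line bundle $\cL_\N$; see Section \ref{sec:pairing}. Let $\Delta_E$ be the standard simplex.

\begin{theorem}[Theorem \ref{thm:duality}]\label{thm:intro-duality}
For all loopless polymatroids $\M$ and $\N$ on $E$,
\[
\chi\big(\M,\cL_\N\otimes\cL_{\Delta_E}^{-1}\big)=\chi\big(\N,\cL_\M\otimes\cL_{\Delta_E}^{-1}\big).
\]
\end{theorem}

When both base polytopes are Minkowski sums of simplices, this is Postnikov's duality for trimmed generalized permutohedra \cite{Pos}. We deduce the general case from it by showing that both sides are valuative in each argument.

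The duality moves a nonrealizable matroid into the line bundle, where realizability plays no role. We use this to compare matroids $\M_1,\M_2$ on $E$ such that every basis of $\M_1$ is a basis of $\M_2$. In that case $\M_1$ is a \emph{rank-preserving weak image} of $\M_2$. Huh has asked which matroid polynomials are monotone for this relation \cite{BIRS}.

\begin{theorem}[Theorem \ref{thm:weak}]\label{thm:intro-weak}
Let $\M_1$ be a loopless rank-preserving weak image of a matroid $\M_2$, neither of which need be realizable. If $P$ is the base polytope of a realizable polymatroid, then
\[
\chi\big(\M_1,\cL_P^{\otimes q}\big)\leqslant\chi\big(\M_2,\cL_P^{\otimes q}\big)\qquad\text{for every integer }q\geqslant0.
\]
\end{theorem}

We do not prove Conjecture \ref{conj} for a nonrealizable matroid and an arbitrary inclusion $P\subseteq Q$. Remark \ref{rem:gap} identifies the step at which our argument stops.

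\section{Preliminaries}

We collect here the three inputs of the paper: the Euler characteristic of a matroid, the vanishing theorem for wonderful varieties, and two facts about graded modules. Throughout, $E$ is a nonempty finite set.

\subsection{Polymatroids: base polytopes and line bundles}

A \emph{polymatroid} $\N$ on $E$ is a weakly increasing submodular function $\rk_\N\colon2^E\to\Z$ with $\rk_\N(\varnothing)=0$. It is \emph{loopless} if every singleton has positive rank. It is \emph{realizable} if there are subspaces $V_e$ of a vector space with $\rk_\N(S)=\dim\sum_{e\in S}V_e$. Writing $x(S)=\sum_{e\in S}x_e$, its \emph{base polytope} is
\[
P(\N)=\big\{x\in\R^E_{\geqslant0}: x(S)\leqslant\rk_\N(S)\text{ for all }S,\ x(E)=\rk_\N(E)\big\}.
\]
The lattice generalized permutohedra are the lattice translates of these polytopes. Let $\Delta_S$ be the convex hull of the unit vectors indexed by $S$. There are unique integers $y_S(\N)$, for nonempty $S\subseteq E$, such that
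\begin{equation}\label{eq:y}
\rk_\N(T)=\sum_{S\cap T\neq\varnothing}y_S(\N)\qquad\text{for all }T\subseteq E.
\end{equation}
Equivalently, $P(\N)$ is the signed Minkowski sum $\sum_Sy_S(\N)\Delta_S$ \cite{ABD}.

Let $X_E$ be the permutohedral toric variety, with boundary divisors $D_S$ indexed by the nonempty proper subsets of $E$. A lattice generalized permutohedron $P$ defines a globally generated line bundle $\cL_P$ on $X_E$, and $\cL_{P+P'}=\cL_P\otimes\cL_{P'}$. We abbreviate $\cL_\N=\cL_{P(\N)}$. If $P\subseteq Q$, then $\cL_Q\otimes\cL_P^{-1}$ is the line bundle of the effective divisor
\begin{equation}\label{eq:divisor}
\sum_S\Big(\min_{x\in P}x(S)-\min_{x\in Q}x(S)\Big)D_S .
\end{equation}
Hence there is a map $\cL_P\to\cL_Q$ which is an isomorphism over the dense torus.

\subsection{Matroids: Euler characteristics and vanishing}

For a loopless matroid $\M$ on $E$, we regard $\chi(\M,-)$ as a linear function on the Grothendieck ring $K(X_E)$. It is given by the following formula. For any polymatroid $\M$, let $\cD(\M)$ be the set of tuples $k=(k_S)$ of nonnegative integers, indexed by the nonempty subsets of $E$, that satisfy the \emph{dragon Hall--Rado condition}
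\begin{equation}\label{eq:dhr}
\rk_\M\Big(\bigcup_{S\in J}S\Big)\geqslant1+\sum_{S\in J}k_S\qquad\text{for all nonempty }J\subseteq\supp(k).
\end{equation}

\begin{theorem}[{\cite[Corollary 7.5]{LLPP}}]\label{thm:llpp}
For a loopless matroid $\M$ and integers $y_S$,
\[
\chi\Big(\M,\bigotimes_S\cL_{\Delta_S}^{\otimes y_S}\Big)=\sum_{k\in\cD(\M)}\ \prod_S\binom{y_S+k_S-1}{k_S}.
\]
\end{theorem}

The cited formula is indexed by flats. By Vandermonde's identity, the right-hand side does not change if we merge indices having the same closure, or split one index into several copies whose exponents add up to $y_S$. We will use this freely.

Suppose that $\M$ is realized by a subspace $L\subseteq\kk^E$. The \emph{wonderful variety} $W_L$ is the closure in $X_E$ of the intersection of $\PP L$ with the dense torus. It is a smooth irreducible iterated blow-up of $\PP L$, on which $\cL_{\Delta_E}$ is the pullback of $\cO(1)$. Each of its boundary divisors maps onto the projectivization of one of the subspaces $L_F=\{x\in L:x_e=0\text{ for all }e\in F\}$, where $F$ is a nonempty proper flat \cite{DCP}. Moreover $\chi(\M,\cL)=\chi(W_L,\cL)$ for every line bundle $\cL$ on $X_E$ \cite{LLPP}.

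\begin{theorem}[{Eur--Fink--Larson \cite[Theorem A]{EFL}}]\label{thm:efl}
Let $L\subseteq\kk^E$ realize a loopless matroid over any field, and let $P$ be a lattice generalized permutohedron.
\begin{enumerate}
\item $H^i(W_L,\cL_P)=0$ for $i>0$, and $H^i(W_L,\cL_P^{-1})=0$ for $i\neq\delta(\cL_P|_{W_L})$.
\item The restriction map $H^0(X_E,\cL_P)\to H^0(W_L,\cL_P)$ is surjective.
\end{enumerate}
\end{theorem}

For nonrealizable matroids, the same authors construct a substitute for $W_L$, the \emph{tropical initial degeneration}. The next statement is what they use to prove \cite[Theorem B]{EFL}. We need it only for Theorem \ref{thm:summand}.

\begin{theorem}[{\cite[Section 3]{EFL}}]\label{thm:tid}
For every loopless matroid $\M$, there is a reduced union $Y_\M\subseteq X_E$ of torus-orbit closures such that $\chi(Y_\M,\cL)=\chi(\M,\cL)$ for all line bundles $\cL$ on $X_E$, and Theorem \ref{thm:efl}(1) holds with $Y_\M$ in place of $W_L$.
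\end{theorem}

\subsection{Graded modules: depth and $h$-polynomials}

Let $A$ be a standard graded polynomial ring over an infinite field, with irrelevant ideal $\mathfrak m$. The \emph{$h$-polynomial} $h(G)$ of a finitely generated graded $A$-module $G$ is its Hilbert series multiplied by $(1-t)^{\dim G}$. If $G$ is Cohen--Macaulay, then $h(G)$ is the Hilbert series of the quotient of $G$ by any linear system of parameters \cite[Section 4.1]{BH}.

The first lemma is Stanley's comparison argument \cite{Sta93}, stated for modules.

\begin{lemma}\label{lem:compare}
Let $G\to B$ be a degree-preserving surjection of nonzero finitely generated graded Cohen--Macaulay $A$-modules. Suppose that a subspace $U\subseteq A_1$ satisfies $UB=0$ and $\dim G/UG\leqslant\dim B$. Then $h(B)\preceq h(G)$.
\end{lemma}

\begin{proof}
Put $m=\dim G$ and $m'=\dim B$. We choose $\theta_1,\dots,\theta_{m-m'}\in U$, each lowering the dimension of $G$ by one. Suppose that $G/(\theta_1,\dots,\theta_j)G$ has dimension $m-j>m'$. No prime of dimension $m-j$ in its support contains $U$, since such a prime would lie in the support of $G/UG$. There are finitely many of these primes and the field is infinite, so some $\theta_{j+1}\in U$ avoids them all.

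The module $G'=G/(\theta_1,\dots,\theta_{m-m'})G$ has dimension $m'$, and it surjects onto $B$ because $UB=0$. A linear system of parameters $\eta$ for $G'$ is therefore one for $B$, and $(\theta,\eta)$ is one for $G$. The surjection $G/(\theta,\eta)G\to B/\eta B$ gives the inequality.
\end{proof}

The second lemma is the usual cohomological test for depth, for a line bundle that need not be ample.

\begin{lemma}\label{lem:depth}
Let $\cA$ be a globally generated line bundle on a projective scheme $Z$, let $A=\Sym H^0(Z,\cA)$, and let $\cF$ be a coherent sheaf on $Z$. Fix $c\geqslant1$, and suppose that $H^i(Z,\cF\otimes\cA^{\otimes q})$ vanishes in each of the following cases:
\[
i=0\text{ and }q<0;\qquad i>0\text{ and }q\geqslant0;\qquad 0<i<c\text{ and }q<0.
\]
Then $\Gamma=\bigoplus_{q\geqslant0}H^0(Z,\cF\otimes\cA^{\otimes q})$ is a finitely generated $A$-module of depth at least $c+1$.
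\end{lemma}

\begin{proof}
Let $f\colon Z\to\operatorname{Proj}A$ be the morphism defined by $\cA$. For $q\gg0$, Serre vanishing and the Leray spectral sequence identify $H^i(Z,\cF\otimes\cA^{\otimes q})$ with the space of sections of $R^if_*\cF(q)$, and this sheaf is globally generated. Thus $R^if_*\cF=0$ for $i>0$, and $H^i(Z,\cF\otimes\cA^{\otimes q})=H^i(f_*\cF(q))$ for all $i$ and $q$.

In particular, $\Gamma$ is the full module of twisted sections of the coherent sheaf $f_*\cF$. It vanishes in negative degrees, so it is finitely generated. Its local cohomology satisfies $H^0_{\mathfrak m}(\Gamma)=H^1_{\mathfrak m}(\Gamma)=0$ and $H^{i+1}_{\mathfrak m}(\Gamma)=\bigoplus_qH^i(f_*\cF(q))$ for $i\geqslant1$. These groups vanish for $i<c$.
\end{proof}

\section{Monotonicity of $\hstar$-polynomials}

\subsection{A Cohen--Macaulay module from two line bundles}\label{sec:module}

Let $Y,\cL_1,\cL_2$ satisfy the hypotheses of Theorem \ref{thm:intro-general}. Extending the base field changes neither the hypotheses nor the $\hstar$-polynomials, so we assume that it is infinite. Let $s$ be the section of $\cL_2\otimes\cL_1^{-1}$ defining the injection, and put
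\[
\cL^{a,b}=\cL_1^{\otimes a}\otimes\cL_2^{\otimes b},\qquad d_1=\delta(\cL_1),\qquad d=\delta(\cL_2).
\]
For globally generated $\cL$, the function $h^0(Y,\cL^{\otimes q})$ grows like $q^{\delta(\cL)}$. By \eqref{eq:V}, the Snapper polynomials of $\cL_1$ and $\cL_2$ therefore have degrees $d_1$ and $d$.

\begin{lemma}\label{lem:delta}
If $a\geqslant0$ and $b\geqslant1$, then $\delta(\cL^{a,b})=d$.
\end{lemma}

\begin{proof}
A general section of $\cL_1$ is nonzero at every associated point of $Y$, so it gives an injection $\cO_Y\to\cL_1$. Combining it with $s$, we get
\[
h^0(Y,\cL^{0,bq})\leqslant h^0(Y,\cL^{aq,bq})\leqslant h^0(Y,\cL^{0,(a+b)q})
\]
for all $q\geqslant0$. The outer terms both grow like $q^d$.
\end{proof}

Let $U_i=H^0(Y,\cL_i)$ and $A=\Sym(U_1\oplus U_2)$. Consider the $A$-modules
\[
R=\bigoplus_{a\geqslant0,\ b\geqslant0}H^0(Y,\cL^{a,b}),\qquad
I=\bigoplus_{a\geqslant1,\ b\geqslant0}H^0(Y,\cL^{a,b}),\qquad
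B=\bigoplus_{a\geqslant0}H^0(Y,\cL^{a,0}),
\]
graded by $a+b$. Here $I$ is an ideal of $R$, and $B$ is the quotient of $R$ by the summands with $b\geqslant1$.

\begin{proposition}\label{prop:depth}
The modules $R$ and $I$ are finitely generated and have depth at least $d+2$. The module $B$ is finitely generated and Cohen--Macaulay of dimension $d_1+1$.
\end{proposition}

\begin{proof}
Let $\pi\colon Z\to Y$ be the projective bundle of rank-one quotients of $\cL_1\oplus\cL_2$. The line bundle $\cO_Z(1)$ is globally generated, with space of sections $U_1\oplus U_2$. We have
\[
\pi_*\cO_Z(q)=\bigoplus_{\substack{a,b\geqslant0\\a+b=q}}\cL^{a,b},\qquad
R^1\pi_*\cO_Z(q)=\bigoplus_{\substack{a,b\geqslant1\\a+b=-q}}\cL^{-a,-b}
\]
for every integer $q$, and at most one of these sheaves is nonzero \cite[Exercise III.8.4]{Har}.

Take first $\cF=\cO_Z$, whose module of twisted sections is $R$. For $q\geqslant0$, the higher cohomology of $\cF(q)$ vanishes by \eqref{eq:V}. For $q<0$,
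\[
H^i(Z,\cF(q))=\bigoplus_{\substack{a,b\geqslant1\\a+b=-q}}H^{i-1}(Y,\cL^{-a,-b}),
\]
which is zero for $i\leqslant d$ by \eqref{eq:V} and Lemma \ref{lem:delta}.

Now take $\cF=\pi^*\cL_1\otimes\cO_Z(-1)$, whose module of twisted sections is $I$. Again the higher cohomology of $\cF(q)$ vanishes for $q\geqslant0$. For $q<0$,
\[
H^i(Z,\cF(q))=\bigoplus_{\substack{a\geqslant0,\ b\geqslant1\\a+b=-q}}H^{i-1}(Y,\cL^{-a,-b}).
\]
Every summand still has $b\geqslant1$, so this group is also zero for $i\leqslant d$. Lemma \ref{lem:depth} with $c=d+1$ proves the first assertion.

The module $B$ is a quotient of $R$, and its Hilbert polynomial has degree $d_1$, so $\dim B=d_1+1$. A general element of $U_1$ is a nonzerodivisor on $B$, which settles the case $d_1=0$. If $d_1\geqslant1$, apply Lemma \ref{lem:depth} on $Y$ with $\cA=\cL_1$, $\cF=\cO_Y$ and $c=d_1$. This gives depth at least $d_1+1$ over $\Sym U_1$, and hence over $A$.
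\end{proof}

Multiplication by $s$ sends $H^0(Y,\cL^{a,b})$ injectively into $H^0(Y,\cL^{a-1,b+1})$. It therefore defines an injective $A$-linear map $I\to R$ of degree zero. We set
\[
G=R/sI.
\]

\begin{proposition}\label{prop:G}
The module $G$ has the following properties.
\begin{enumerate}
\item $\dim_\kk G_q=\chi(Y,\cL_2^{\otimes q})$ for all $q\geqslant0$.
\item $G$ is Cohen--Macaulay of dimension $d+1$.
\item $G$ surjects onto $B$, and $\dim G/U_2G\leqslant d_1+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since multiplication by $s$ is injective,
\[
\dim_\kk G_q=\dim_\kk R_q-\dim_\kk I_q=h^0(Y,\cL_2^{\otimes q}),
\]
and (1) follows from \eqref{eq:V}. In particular, $\dim G=d+1$. The exact sequence $0\to I\to R\to G\to0$ and Proposition \ref{prop:depth} give
\[
\depth G\geqslant\min(\depth I-1,\ \depth R)\geqslant d+1,
\]
which proves (2).

The submodule $sI$ lies in the summands of $R$ with $b\geqslant1$, so $R\to B$ factors through $G$. Let $f\colon Z\to\operatorname{Proj}A$ be the morphism defined by $\cO_Z(1)$. The support of $R$ is the cone over $f(Z)$. Because $\cL_2$ is globally generated, the common zero set of $U_2$ in $Z$ is the section of $\pi$ given by the quotient $\cL_1\oplus\cL_2\to\cL_1$. On this section, $f$ is the morphism defined by $\cL_1$. The support of $R/U_2R$ is thus a cone over a set of dimension $d_1$, and it contains the support of $G/U_2G$.
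\end{proof}

\subsection{The monotonicity theorems}

\begin{theorem}[Theorem \ref{thm:intro-general}]\label{thm:general}
Let $\cL_1,\cL_2$ be globally generated line bundles on a nonempty projective scheme $Y$ over a field, satisfying \eqref{eq:V}. If $\cL_1$ injects into $\cL_2$, then $\hstar(Y,\cL_1;t)\preceq\hstar(Y,\cL_2;t)$.
\end{theorem}

\begin{proof}
We have $h(B)=\hstar(Y,\cL_1;t)$ by \eqref{eq:V}, and $h(G)=\hstar(Y,\cL_2;t)$ by Proposition \ref{prop:G}(1). The subspace $U_2$ annihilates $B$. By Propositions \ref{prop:depth} and \ref{prop:G}, Lemma \ref{lem:compare} applies to $G\to B$ with $U=U_2$.
\end{proof}

\begin{remark}
Let $D$ be the zero scheme of $s$. The module $G$ consists of the twisted sections on a divisor of $Z$, the union of a copy of $Y$ with a $\PP^1$-bundle over $D$. This is the special fiber of the deformation to the normal cone of $D$ \cite[Chapter 5]{Ful}; see \cite{RT} for the use of this degeneration with polarized varieties. When $Y$ is toric, it corresponds to the subdivision of $Q$ obtained by lifting $P$. The argument above requires no information on the pieces of the special fiber, only on the line bundles $\cL^{a,b}$.
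\end{remark}

\begin{theorem}[Theorem \ref{thm:intro-realizable}]\label{thm:realizable}
Let $\M$ be a loopless matroid realizable over some field, and let $P\subseteq Q$ be lattice generalized permutohedra. Then $\hstar_{\M,P}\preceq\hstar_{\M,Q}$.
\end{theorem}

\begin{proof}
Let $L$ realize $\M$. Take $Y=W_L$, and let $\cL_1,\cL_2$ be the restrictions of $\cL_P,\cL_Q$. For $a,b\geqslant0$, the line bundle $\cL^{a,b}$ is the restriction of $\cL_{aP+bQ}$, so \eqref{eq:V} holds by Theorem \ref{thm:efl}(1). The variety $W_L$ is integral and meets the dense torus. Hence the map $\cL_P\to\cL_Q$ given by \eqref{eq:divisor} stays injective on $W_L$, and Theorem \ref{thm:general} applies.
\end{proof}

\begin{theorem}[Theorem \ref{thm:intro-summand}]\label{thm:summand}
Let $\M$ be any loopless matroid, and let $P,P'$ be lattice generalized permutohedra. Then $\hstar_{\M,P}\preceq\hstar_{\M,P+P'}$.
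\end{theorem}

\begin{proof}
Work over an infinite field. Take $Y=Y_\M$ from Theorem \ref{thm:tid}, with $\cL_1=\cL_P$ and $\cL_2=\cL_{P+P'}$. Then \eqref{eq:V} holds. The line bundle $\cL_{P'}$ is globally generated, so a general section of it is nonzero on every component of $Y_\M$. This section gives an injection $\cL_1\to\cL_2$, and Theorem \ref{thm:general} applies.
\end{proof}

\begin{remark}\label{rem:gap}
For an arbitrary inclusion $P\subseteq Q$, the scheme $Y_\M$ still satisfies \eqref{eq:V}. However, it may have components inside the divisor \eqref{eq:divisor}, and then $\cL_P\to\cL_Q$ is not injective on $Y_\M$. The injection is the only use of realizability in Theorem \ref{thm:realizable} that Theorem \ref{thm:tid} does not replace. We do not know whether Conjecture \ref{conj} holds without it.
\end{remark}

\subsection{An example}

\begin{example}
Let $\M=\U_{3,4}$. Its wonderful variety is the blow-up of $\PP^2$ at the six intersection points of four general lines. Let $H$ be the class of a line and $E_{ij}$ the exceptional curves, and let $\nabla$ be the hypersimplex $P(\U_{3,4})$.
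\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{llll}
\hline
P & c_1(\cL_P) & \chi(\M,\cL_P^{\otimes q}) & \hstar_{\M,P}(t)\\
\hline
2\Delta_{12}+\Delta_3 & 2H-2E_{12} & 2q+1 & 1+t\\
\nabla & 3H-\sum_{i<j}E_{ij} & \tfrac12(3q^2+3q+2) & 1+t+t^2\\
\Delta_{12}+\Delta_{34}+\Delta_{1234} & 3H-E_{12}-E_{34} & \tfrac12(7q^2+7q+2) & 1+5t+t^2\\
3\Delta_{1234} & 3H & \tfrac12(9q^2+9q+2) & 1+7t+t^2\\
\hline
\end{array}
\]
The first two polytopes lie in the third, which lies in the fourth. The first inclusion changes the degree of the Snapper polynomial. In the other two, the difference of the line bundles is a sum of exceptional curves, which is effective but not nef.
\end{example}

\section{Duality of Euler characteristics}

\subsection{A pairing on polymatroids}\label{sec:pairing}

The right-hand side of Theorem \ref{thm:llpp} makes sense for polymatroids. We use it to define the two sides of Theorem \ref{thm:intro-duality}.

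\begin{definition}\label{def:pairing}
Let $\M,\N$ be loopless polymatroids on $E$. Put $y_S=y_S(\N)$ for $S\neq E$, and $y_E=y_E(\N)-1$. We define
\[
\langle\M,\N\rangle=\chi\big(\M,\cL_\N\otimes\cL_{\Delta_E}^{-1}\big)\coloneqq\sum_{k\in\cD(\M)}\ \prod_S\binom{y_S+k_S-1}{k_S}.
\]
\end{definition}

For a matroid $\M$, this agrees with the earlier meaning of $\chi(\M,-)$. In general it is an Euler characteristic on a larger ground set. A \emph{lift} of $\M$ is a loopless matroid $\widetilde\M$ on a set $\widetilde E$, with a surjection $p\colon\widetilde E\to E$ such that $\rk_{\widetilde\M}(p^{-1}S)=\rk_\M(S)$ for all $S$. Every loopless polymatroid has a lift \cite[Section 11.1]{Oxl}. A realizable one has a realizable lift, obtained by choosing a basis of each subspace $V_e$.

Let $p^*\N$ be the polymatroid on $\widetilde E$ with rank function $T\mapsto\rk_\N(p(T))$. By \eqref{eq:y}, its coefficient on $p^{-1}S$ is $y_S(\N)$, and its other coefficients vanish. Theorem \ref{thm:llpp} therefore gives
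\begin{equation}\label{eq:lift}
\langle\M,\N\rangle=\chi\big(\widetilde\M,\ \cL_{p^*\N}\otimes\cL_{\Delta_{\widetilde E}}^{-1}\big).
\end{equation}
We also have
\begin{equation}\label{eq:pullback}
P(p^*\N)=\big\{x\in\R_{\geqslant0}^{\widetilde E}:\big(x(p^{-1}e)\big)_{e\in E}\in P(\N)\big\}.
\end{equation}

\subsection{Valuativity}

We write $\one_P$ for the indicator function of a set $P$.

\begin{lemma}\label{lem:valuative}
Let $\N_1,\dots,\N_m$ be loopless polymatroids of the same rank, and suppose that $\sum_jc_j\one_{P(\N_j)}=0$ for integers $c_j$. Then, for every loopless polymatroid $\M$,
\[
\sum_jc_j\langle\M,\N_j\rangle=0\qquad\text{and}\qquad\sum_jc_j\langle\N_j,\M\rangle=0.
\]
\end{lemma}

\begin{proof}
Fix a lift of $\M$. By \eqref{eq:pullback}, the same relation holds among the indicator functions of the polytopes $P(p^*\N_j)$. A linear relation among indicator functions of lattice generalized permutohedra induces the same relation among the classes of their line bundles in $K(X_{\widetilde E})$; see \cite{Mor} and \cite[Appendix A]{EHL}. The first identity now follows from \eqref{eq:lift}.

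For the second, it suffices to show that $\sum_{j:\,k\in\cD(\N_j)}c_j=0$ for each tuple $k$. Put $\varepsilon=2^{-|E|}$, and consider the polyhedron
\[
C_k=\R^E_{\geqslant0}+\sum_{S\in\supp(k)}(k_S+\varepsilon)\Delta_S.
\]
By the polymatroid intersection theorem \cite{Edm}, a base polytope $P(\N)$ meets $C_k$ if and only if
\[
\rk_\N\Big(\bigcup_{S\in J}S\Big)\geqslant\varepsilon|J|+\sum_{S\in J}k_S\qquad\text{for all nonempty }J\subseteq\supp(k).
\]
As $0<\varepsilon|J|<1$ and ranks are integers, this is condition \eqref{eq:dhr}. Thus the Euler characteristic of the polytope $P(\N)\cap C_k$ is $1$ if $k\in\cD(\N)$ and $0$ otherwise. Multiply the given relation by $\one_{C_k}$ and take Euler characteristics.
\end{proof}

Call a polymatroid \emph{anchored} if its base polytope has the form $\Delta_{A_1}+\dots+\Delta_{A_r}$ with $A_1=E$. Anchored polymatroids are loopless.

\begin{lemma}\label{lem:anchored}
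For every loopless polymatroid $\N$, the function $\one_{P(\N)}$ is an integer combination of indicator functions of base polytopes of anchored polymatroids of the same rank.
\end{lemma}

\begin{proof}
For a chain $T_\bullet=(\varnothing=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_\ell=E)$, let
\[
P_{T_\bullet}=\big\{x\in\R^E_{\geqslant0}:x(T_i)\leqslant\rk_\N(T_i)\text{ for all }i,\ x(E)=\rk_\N(E)\big\}.
\]
The decomposition of Derksen and Fink \cite[Theorem 4.2]{DF}, restricted to the nonnegative orthant, reads
\[
\one_{P(\N)}=\sum_{T_\bullet}(-1)^{|E|-\ell}\,\one_{P_{T_\bullet}}.
\]
Comparing rank functions gives
\[
P_{T_\bullet}=\sum_{i=1}^{\ell}\big(\rk_\N(T_i)-\rk_\N(T_{i-1})\big)\Delta_{E\setminus T_{i-1}}.
\]
All these coefficients are nonnegative, and the coefficient of $\Delta_E$ is $\rk_\N(T_1)\geqslant1$.
\end{proof}

\subsection{The duality theorem}

\begin{theorem}[Theorem \ref{thm:intro-duality}]\label{thm:duality}
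If $\M$ and $\N$ are loopless polymatroids on $E$, then $\langle\M,\N\rangle=\langle\N,\M\rangle$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:valuative} and \ref{lem:anchored}, applied to each argument in turn, we may assume that
\[
P(\M)=\Delta_{A_1}+\dots+\Delta_{A_r},\qquad P(\N)=\Delta_{B_1}+\dots+\Delta_{B_n},\qquad A_1=B_1=E.
\]
Form the bipartite graph on $[r]\sqcup[n]$ in which $i\in[r]$ is adjacent to $j\in[n]$ when $A_i\cap B_j\neq\varnothing$. It is connected, because $A_1=B_1=E$. For $J\subseteq[n]$, let $\nu(J)$ be the number of neighbors of $J$. By \eqref{eq:y}, $\nu(J)=\rk_\M\big(\bigcup_{j\in J}B_j\big)$.

In Definition \ref{def:pairing}, the summand $\Delta_{B_1}$ cancels the twist by $\cL_{\Delta_E}^{-1}$. Give each remaining summand its own index, with exponent $1$, so that all binomial coefficients equal $1$. Then $\langle\M,\N\rangle$ counts the tuples $(k_2,\dots,k_n)$ of nonnegative integers such that
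\begin{equation}\label{eq:draconian}
\sum_{j\in J}k_j\leqslant\nu(J)-1
\end{equation}
for all nonempty $J\subseteq\{2,\dots,n\}$. We need not restrict $J$ to the support of $k$, since $\nu$ is weakly increasing and positive on nonempty sets.

Put $k_1=r-1-\sum_{j\geqslant2}k_j$, which is nonnegative by \eqref{eq:draconian}. If $1\in J$, then $\nu(J)=r$ and \eqref{eq:draconian} holds automatically. Hence $\langle\M,\N\rangle$ is the number of $k\in\Z^n_{\geqslant0}$ with sum $r-1$ satisfying \eqref{eq:draconian} for all nonempty $J\subseteq[n]$. These are Postnikov's draconian sequences on the side $[n]$ of the graph. In the same way, $\langle\N,\M\rangle$ counts the draconian sequences on the side $[r]$. For a connected bipartite graph, the two numbers are equal \cite[Lemma 11.7 and Corollary 11.8]{Pos}.
\end{proof}

\begin{example}
Let $E=\{1,2,3\}$, $\M=\U_{2,3}$, and $P(\N)=\Delta_{12}+\Delta_E$. Then $\langle\M,\N\rangle=\chi(\PP^1,\cO(1))=2$. On the other side,
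\[
P(\M)=\Delta_{12}+\Delta_{13}+\Delta_{23}-\Delta_E,
\]
and each of these four index sets has rank $2$ in $\N$. Definition \ref{def:pairing} gives $\langle\N,\M\rangle=1+(1+1+1-2)=2$.
\end{example}

\section{Monotonicity under weak maps}

To turn the duality into an inequality, we need Theorem \ref{thm:efl} to survive one negative twist.

\begin{lemma}\label{lem:twist}
Let $L\subseteq\kk^E$ realize a loopless matroid over an infinite field, and let $P$ be a lattice generalized permutohedron. Then $H^i(W_L,\cL_P\otimes\cL_{\Delta_E}^{-1})=0$ for all $i>0$.
\end{lemma}

\begin{proof}
If $\dim L=1$, then $W_L$ is a point. Otherwise, choose a hyperplane $H\subset L$ that contains no subspace $L_F$ with $F$ a nonempty proper flat. Then $H$ realizes a loopless matroid. The preimage of $\PP H$ in the smooth variety $W_L$ is a Cartier divisor. It contains no boundary divisor, and it agrees with $\PP H$ on the dense torus, so it equals $W_H$. We obtain an exact sequence
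\[
0\longrightarrow(\cL_P\otimes\cL_{\Delta_E}^{-1})|_{W_L}\longrightarrow\cL_P|_{W_L}\longrightarrow\cL_P|_{W_H}\longrightarrow0.
\]
By Theorem \ref{thm:efl}(1), the last two terms have no higher cohomology. By Theorem \ref{thm:efl}(2) for $H$, the map between their spaces of sections is surjective. The long exact sequence gives the result.
\end{proof}

\begin{theorem}[Theorem \ref{thm:intro-weak}]\label{thm:weak}
Let $\M_1,\M_2$ be loopless matroids on $E$ such that every basis of $\M_1$ is a basis of $\M_2$. Let $P=P(\N)$ for a realizable polymatroid $\N$. Then
\[
\chi\big(\M_1,\cL_P^{\otimes q}\big)\leqslant\chi\big(\M_2,\cL_P^{\otimes q}\big)\qquad\text{for every integer }q\geqslant0.
\]
\end{theorem}

\begin{proof}
Realize $\N$ by subspaces $V_e\subseteq V$ over an infinite field $\kk$. The subspaces $V_e^{\oplus q}\oplus\kk\subseteq V^{\oplus q}\oplus\kk$ realize a loopless polymatroid $\N_q$ with base polytope $qP+\Delta_E$. Choose a realizable lift of $\N_q$, with surjection $p\colon\widetilde E\to E$ and wonderful variety $W$. Neither $p$ nor $W$ depends on the matroids $\M_i$.

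By Theorem \ref{thm:duality}, equation \eqref{eq:lift} and Lemma \ref{lem:twist},
\begin{equation}\label{eq:model}
\chi\big(\M_i,\cL_P^{\otimes q}\big)=\langle\M_i,\N_q\rangle=\langle\N_q,\M_i\rangle=h^0\big(W,\ \cL_{p^*\M_i}\otimes\cL_{\Delta_{\widetilde E}}^{-1}\big)
\end{equation}
for $i=1,2$. Since $P(\M_1)\subseteq P(\M_2)$, equation \eqref{eq:pullback} gives $P(p^*\M_1)\subseteq P(p^*\M_2)$. The resulting map $\cL_{p^*\M_1}\to\cL_{p^*\M_2}$ is injective on $W$, as in the proof of Theorem \ref{thm:realizable}. It embeds the space of sections in \eqref{eq:model} for $i=1$ into the one for $i=2$.
\end{proof}

Equation \eqref{eq:model} expresses the Snapper polynomial of an arbitrary loopless matroid as the dimension of a space of sections on a smooth projective variety, and this variety depends only on $q$ and on a realization of the polytope.

\begin{example}
Let $\M$ be a loopless matroid of rank $r$, and take $P=\Delta_S$ and $q=1$. Then $\N_1$ has rank $2$ and $W\cong\PP^1$. The space in \eqref{eq:model} consists of the binary forms of degree $r-1$ that vanish to order at least $r-\rk_\M(S)$ at one point. Its dimension is $\rk_\M(S)$. In this case, Theorem \ref{thm:weak} says that weak maps do not increase ranks.
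\end{example}

\begin{example}
Let $\M_1=\U_{2,3}\oplus\U_{1,1}$, $\M_2=\U_{3,4}$ and $P=\nabla$. The two Snapper polynomials are $(q+1)^2$ and $\tfrac12(3q^2+3q+2)$. Their difference is $\binom q2$, so equality holds in Theorem \ref{thm:weak} exactly for $q=0,1$.
\end{example}

\begin{remark}
Theorem \ref{thm:weak} compares values, and hence also the coefficients of $q^{r-1}$, where $r$ is the common rank of $\M_1$ and $\M_2$. It does not compare the individual coefficients of the $\hstar$-polynomials. We also do not know whether it holds for nonrealizable $\N$.
\end{remark}

\end{document}
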